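\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{\quad \vrule height7.5pt width4.17pt depth0pt}
\newcommand{\I}{\mathbf{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Blow-Up for the Heat Equation with a Noise Term
Above the Critical Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve
\[
u_t=u_{xx}+u^\gamma\dot W
\]
on an interval with Dirichlet boundary conditions, where $\dot W$ is
space-time white noise and the initial function is nonnegative and nonzero.
Mueller proved that if $\gamma>3/2$, then $u$ blows up in finite time with
positive probability. His proof repeatedly splits and rescales the solution,
and compares it with a branching process.

We give a short proof which needs none of these constructions. We apply
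It\^o's formula to the mass of $u$ near each dyadic interval and add up the
results. This gives a second moment bound for the total mass, and blow-up
follows from the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{spde}
\begin{aligned}
u_t&=u_{xx}+u^\gamma\dot W,\qquad t>0,\ x\in\I=[0,J],\\
u(t,0)&=u(t,J)=0,\\
u(0,x)&=u_0(x),
\end{aligned}
\end{equation}
driven by space-time white noise $\dot W$. We take $\gamma\ge1$, and we take
$u_0\ge0$ to be continuous, zero at $0$ and $J$, and positive somewhere.
Blow-up in finite time is the event that $\sup_xu(t,x)\to\infty$ as $t$
increases to some finite random time.

For deterministic equations such as $w_t=w_{xx}+w^p$, a quick route to
blow-up is due to Kaplan \cite{kap63}. One integrates the solution against
the first eigenfunction, and Jensen's inequality shows that this weighted
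mass explodes if it starts high enough. For (\ref{spde}) the weighted mass is
a nonnegative supermartingale, so its paths are bounded for every $\gamma$.
Blow-up can only come from the concentration of mass on small sets.

Mueller \cite{mue91} showed that this does not happen when $\gamma<3/2$.
Mueller and Sowers \cite{ms93} showed that it has positive probability when
$\gamma$ is large, and Mueller \cite{mue00} extended their result to all
$\gamma>3/2$. Much later, Salins \cite{sal25} ruled out blow-up at
$\gamma=3/2$, working with periodic boundary conditions. Salins and Zhang
\cite{sz26} recently studied blow-up caused by an added drift $u^p$. They
apply It\^o's formula to a function of the total mass, and for blow-up caused
by the noise they appeal to \cite{mue00}. Our purpose is to give a new proof
of the main theorem of \cite{mue00}.

\begin{theorem}[Mueller]\label{t1}
If $\gamma>3/2$, then the solution of (\ref{spde}) has a positive probability
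of blowing up in finite time.
\end{theorem}

The only earlier proof we know is that of \cite{mue00}, which rests on the
construction in \cite{ms93}. There, a high peak is rescaled and cut into
pieces. The pieces evolve by auxiliary equations with independent noises, and
the procedure is iterated at stopping times to produce a supercritical
Galton--Watson process. The proof below works with $u$ alone and uses no
lemma from those papers.

Here is the background we need. We interpret (\ref{spde}) in the sense of
Walsh \cite[Chapter 3]{wal86}, that is, as
\begin{equation}\label{mild}
u(t,x)=\int_\I G(t,x,y)u_0(y)\,dy
+\int_0^t\!\!\int_\I G(t-s,x,y)u(s,y)^\gamma\,W(dy\,ds),
\end{equation}
where $G$ is the Dirichlet heat kernel. Stopping times refer to the augmented
filtration of the noise. Write $\|\cdot\|$ for the supremum norm on $\I$, and
$(f,h)=\int_\I fh\,dx$. There is a unique continuous solution for
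$t<\sigma$, where
\[
\sigma=\lim_{L\to\infty}\sigma_L,\qquad
\sigma_L=\inf\{t:\|u(t)\|\ge L\},
\]
and it is nonnegative by the comparison theorem of \cite{dp93}. It satisfies
the weak form of the equation: if $\varphi\in C^2(\I)$ vanishes at $0$ and
$J$, then for $t<\sigma$,
\begin{equation}\label{weak}
(u(t),\varphi)=(u_0,\varphi)+\int_0^t(u(s),\varphi'')\,ds
+\int_0^t\!\!\int_\I\varphi(x)u(s,x)^\gamma\,W(dx\,ds).
\end{equation}
It is enough that $\varphi'$ be Lipschitz, as one sees by approximating
$\varphi''$ in $L^1$. Lastly, $\|u(t)\|\to\infty$ as $t\uparrow\sigma$, almost
surely on $\{\sigma<\infty\}$. This is standard, and we recall the reason at
the end of the paper. So we must prove that $P(\sigma<\infty)>0$.

The idea is as follows. Let $M$ be the weighted mass, and stop when $M$ has
lost half of its initial value or $u$ blows up. A suitable increasing function
$F(M)$, with $F(M)\le M$, is a local submartingale. If the stopped mass is
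bounded in $L^2$, it follows that $M$ cannot always lose half of its value,
and so $u$ must sometimes blow up. To get the $L^2$ bound, we consider the
normalized mass $X_Q$ near each dyadic interval $Q$. It\^o's formula bounds the
quadratic variation that $X_Q$ accumulates while it is of order one. As long
as $u$ is bounded and $M$ is not small, every point lies in some $Q$ for which
$X_Q$ is of order one. These local bounds therefore account for all of the
quadratic variation of $M$, and their sum converges when $\gamma>3/2$.

Several ingredients come from earlier work. The lower bound (\ref{qv}) is the
Jensen inequality argument of \cite{mue00}, with the same exponent but other
test functions, and the normalization of $X_Q$ reflects the scaling used in
\cite{ms93,mue00}. The quadratic variation of the total mass is the central
quantity in \cite{sal25}, where it is bounded by stopping the mass at a high
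level. Our bound involves no such level. The function $F$ is a scale function
in the sense of one-dimensional diffusion theory, and the choice of $Q$ in
Lemma \ref{key} is a stopping argument of Calder\'on--Zygmund type
\cite{cz52}.

As in \cite{mue00}, the coefficient $u^\gamma$ may be replaced by any locally
Lipschitz $g$ with $g(0)=0$ and $g(u)\ge cu^\gamma$, where $c>0$. One simply
writes $g(u)^2$ for $u^{2\gamma}$ in the quadratic variations below.

\section{Proof of Theorem \ref{t1}}

Fix $\gamma>3/2$ and set
\[
\beta=\frac{2\gamma-3}{2\gamma-2}\in(0,1),\qquad S(x)=\sin(\pi x/J).
\]
For $n\ge0$, cut $\I$ into $2^n$ closed intervals of length $\ell=2^{-n}J$,
and call this collection $\D_n$. To each $Q\in\D_n$ we attach the test
function
\[
\varphi_Q(x)=\frac{S(x)}{1+\ell^{-2}\dist(x,Q)^2},\qquad x\in\I.
\]
It vanishes at $0$ and $J$, has a Lipschitz derivative, and equals $S$ on $Q$.

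\begin{lemma}\label{test}
Let $Q\in\D_n$ and $\ell=2^{-n}J$. Then
\begin{enumerate}
\item[(a)] $\varphi_Q''\ge-16\ell^{-2}\varphi_Q$ almost everywhere;
\item[(b)] $\int_\I\varphi_Q^a\,dx\le C(a)\ell$ for every $a>1/2$;
\item[(c)] $\varphi_{Q'}\ge\varphi_Q/6$ if $Q'$ is one of the two halves of $Q$;
\item[(d)] $\sum_{Q\in\D_n}\varphi_Q\le6S$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{test}.}
Write $\varphi_Q=S/q$, and let $z$ be the point of $Q$ nearest to $x$. Then
$q\ge1$, $q'(x)=2\ell^{-2}(x-z)$ and $q''\le2\ell^{-2}$. Since $S$ is concave
and nonnegative, $S'(x)(x-z)\le S(x)-S(z)\le S(x)$, so that
$S'q'\le2\ell^{-2}S$. Also $S''\ge-\pi^2\ell^{-2}S$. Hence
\[
\varphi_Q''=\frac{S''}{q}-\frac{2S'q'}{q^2}-\frac{Sq''}{q^2}
+\frac{2S(q')^2}{q^3}\ge-(\pi^2+4+2)\ell^{-2}\varphi_Q,
\]
which gives (a). Part (b) holds with
$C(a)=1+\int_{\mathbf R}(1+s^2)^{-a}ds$. For (c), put $s=\dist(x,Q)/\ell$.
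Then $\dist(x,Q')/(\ell/2)\le2s+1$, and $1+(2s+1)^2\le6(1+s^2)$. For (d),
start from an interval containing $x$ and move outward in each direction. The
sum is at most $S(x)\bigl(1+2\sum_{j\ge0}(1+j^2)^{-1}\bigr)\le6S(x)$.
\qed

\medskip
For $Q\in\D_n$ and $t<\sigma$, define
\[
X_Q(t)=2^{\beta n}(u(t),\varphi_Q),\qquad M(t)=X_\I(t)=(u(t),S).
\]
By (\ref{weak}), $X_Q$ is a continuous semimartingale, with drift and
quadratic variation
\begin{equation}\label{bv}
b_Q(t)=2^{\beta n}(u(t),\varphi_Q''),\qquad
\frac{d\langle X_Q\rangle_t}{dt}
=4^{\beta n}\int_\I\varphi_Q(x)^2u(t,x)^{2\gamma}dx.
\end{equation}
Call a stopping time $\tau$ \emph{admissible} if $\tau\le\sigma_L\wedge T$ for
some constants $L>\|u_0\|$ and $T<\infty$. Up to an admissible time, all the
stochastic integrals below have bounded integrands, so they are square
integrable martingales.

\begin{lemma}\label{ito}
There is a constant $c_1=c_1(\gamma,J)>0$ such that for all $n$ and
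$Q\in\D_n$,
\begin{equation}\label{qv}
\frac{d\langle X_Q\rangle_t}{dt}\ge c_14^nX_Q(t)^{2\gamma}.
\end{equation}
Moreover, there is a function $F\in C^2[0,\infty)$, with $0\le F(z)\le z$ and
with $F',F''>0$ on $(0,\infty)$, such that for every $Q$ and every admissible
$\tau$,
\begin{equation}\label{sub}
F(X_Q(0))+\frac14E\int_0^\tau F''(X_Q(t))\,d\langle X_Q\rangle_t
\le EF(X_Q(\tau)).
\end{equation}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{ito}.}
Let $a=(2\gamma-2)/(2\gamma-1)$, and note that $a>1/2$. By H\"older's
inequality and Lemma \ref{test}(b),
\[
(u,\varphi_Q)^{2\gamma}
\le\Bigl(\int_\I\varphi_Q^a\,dx\Bigr)^{2\gamma-1}
\int_\I\varphi_Q^2u^{2\gamma}dx
\le c_1^{-1}2^{-(2\gamma-1)n}\int_\I\varphi_Q^2u^{2\gamma}dx,
\]
where $c_1=(C(a)J)^{1-2\gamma}$. This is (\ref{qv}), because
$2\beta+(2\gamma-1)-2\gamma\beta=2$.

Next, Lemma \ref{test}(a) gives $b_Q\ge-c_24^nX_Q$ with $c_2=16J^{-2}$. Let
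\[
F(z)=\int_0^z\exp\bigl(-Ay^{2-2\gamma}\bigr)dy,\qquad
A=\frac{4c_2}{(2\gamma-2)c_1}.
\]
This function has the stated smoothness and bounds, and it solves
$c_2zF'(z)=\frac14c_1z^{2\gamma}F''(z)$. Therefore, by (\ref{qv}),
\[
F'(X_Q)\,b_Q\ge-\frac14c_14^nX_Q^{2\gamma}F''(X_Q)
\ge-\frac14F''(X_Q)\frac{d\langle X_Q\rangle_t}{dt}.
\]
So in It\^o's formula for $F(X_Q(\tau))$, the drift cancels at most half of
the term $\frac12\int_0^\tau F''(X_Q)\,d\langle X_Q\rangle$. Taking
expectations yields (\ref{sub}).
\qed

\medskip
Since $S''=-(\pi/J)^2S$, the drift of $M$ is nonpositive. Thus
\begin{equation}\label{super}
0\le M(t)\le M(0)+N(t),
\end{equation}
where $N$ is the martingale part of $M$. In particular, $EM(\tau)\le M(0)$ for
admissible $\tau$. Our assumptions on $u_0$ give $M(0)>0$. Let
\[
\varepsilon=M(0)/2,\qquad\rho=\inf\{t<\sigma:M(t)\le\varepsilon\},
\]
with $\inf\emptyset=\infty$. The next lemma is the main step.

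\begin{lemma}\label{key}
There is a constant $K<\infty$ such that $E\langle M\rangle_\tau\le K$ for
every admissible $\tau\le\rho$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{key}.}
Fix $\omega$, a time $t<\tau$, and a point $x\in\I$. Choose nested intervals
$Q_n\in\D_n$ which contain $x$. We have $X_{Q_0}(t)=M(t)>\varepsilon$. On the
other hand, $\beta<1$, so Lemma \ref{test}(b) gives
\[
X_{Q_n}(t)\le C(1)J\,2^{(\beta-1)n}\|u(t)\|\longrightarrow0.
\]
Hence there is a first $n\ge1$ with $X_{Q_n}(t)\le\varepsilon$. For this $n$,
Lemma \ref{test}(c) gives $X_{Q_n}(t)\ge X_{Q_{n-1}}(t)/6\ge\varepsilon/6$.
Let $\delta>0$ be the minimum of $F''$ on $[\varepsilon/6,\varepsilon]$. Since
$\varphi_{Q_n}(x)=S(x)$, we have shown that for all $t<\tau$ and $x\in\I$,
\begin{equation}\label{cover}
\delta S(x)^2\le\sum_{n\ge0}\sum_{Q\in\D_n}F''(X_Q(t))\,\varphi_Q(x)^2.
\end{equation}

Multiply (\ref{cover}) by $u(t,x)^{2\gamma}$, integrate over
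$[0,\tau]\times\I$, and take expectations. All terms are nonnegative. Using
in turn (\ref{bv}), then (\ref{sub}) with $0\le F(z)\le z$, and then Lemma
\ref{test}(d), we obtain
\begin{align*}
\delta\,E\langle M\rangle_\tau
&\le\sum_{n\ge0}4^{-\beta n}\sum_{Q\in\D_n}
E\int_0^\tau F''(X_Q(t))\,d\langle X_Q\rangle_t\\
&\le4\sum_{n\ge0}2^{-\beta n}\sum_{Q\in\D_n}E(u(\tau),\varphi_Q)\\
&\le24\,EM(\tau)\sum_{n\ge0}2^{-\beta n}.
\end{align*}
The series converges because $\beta>0$, and $EM(\tau)\le M(0)$. So the lemma
holds with $K=24M(0)\delta^{-1}(1-2^{-\beta})^{-1}$.
\qed

\medskip
We can now prove Theorem \ref{t1}. For $L>\|u_0\|$ and $T>0$, let
$\tau=\rho\wedge\sigma_L\wedge T$. By (\ref{super}) and Lemma \ref{key},
\[
EM(\tau)^2\le M(0)^2+K.
\]
We apply (\ref{sub}) with $Q=\I$. Since $M(\tau)=\varepsilon$ on
$\{\tau=\rho\}$, the Cauchy--Schwarz inequality gives
\begin{align*}
F(2\varepsilon)\le EF(M(\tau))
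&\le F(\varepsilon)+E[M(\tau);\tau<\rho]\\
&\le F(\varepsilon)+\bigl(M(0)^2+K\bigr)^{1/2}P(\tau<\rho)^{1/2}.
\end{align*}
Therefore
\[
P(\tau<\rho)\ge p:=\frac{(F(2\varepsilon)-F(\varepsilon))^2}{M(0)^2+K}>0,
\]
and $p$ depends on neither $L$ nor $T$. Next, $M\ge\varepsilon$ on $[0,\tau]$,
so (\ref{qv}) and Lemma \ref{key} give
\[
c_1\varepsilon^{2\gamma}\,T\,P(\tau=T)\le E\langle M\rangle_\tau\le K.
\]
Take $T=2K/(c_1\varepsilon^{2\gamma}p)$, so that $P(\tau=T)\le p/2$. If
$\tau<\rho$, then either $\tau=T$ or $\sigma_L\le T$. Hence
$P(\sigma_L\le T)\ge p/2$ for every $L$, and letting $L\to\infty$ we get
\[
P(\sigma\le T)\ge p/2>0.
\]
The proof of Theorem \ref{t1} is complete.
\qed

\medskip
\noindent\textbf{Remark.}
By the definition of $\sigma$, the norm $\|u(t)\|$ is unbounded as
$t\uparrow\sigma<\infty$. Here is the routine argument, promised in the
introduction, that it actually tends to infinity. For a positive integer $R$,
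let $V_R$ be the stochastic integral in (\ref{mild}) with $u^\gamma$ replaced
by $(u\wedge R)^\gamma\mathbf 1_{\{s<\sigma\}}$. This coefficient is bounded,
so $V_R$ is continuous on $[0,\infty)\times\I$ and vanishes at $x=0,J$. Let
$G_t$ be the Dirichlet heat semigroup. Almost surely, for all rational $r$ and
all $t\in[r,\sigma)$ such that $u\le R$ on $[r,t]\times\I$,
\[
u(t)=G_{t-r}u(r)+\bigl[V_R(t)-G_{t-r}V_R(r)\bigr].
\]
If $\sigma<\infty$, the bracket tends to $0$ uniformly on $\I$ as $r\le t$
both tend to $\sigma$. Suppose that
$\liminf_{t\uparrow\sigma}\|u(t)\|<R-2$. Choose a rational $r<\sigma$ with
$\|u(r)\|<R-2$, so close to $\sigma$ that the bracket has norm at most $1$ for
$r\le t<\sigma$. Then $\|u(t)\|$ cannot reach $R$ during $[r,\sigma)$, which
contradicts its unboundedness.

\end{document}
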